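\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\M}{\mathrm M}
\newcommand{\TT}{\mathcal T}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sig}{\overline\Sigma(G)}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The tangent space of Alexeev and Brion's moduli scheme]
{The tangent space of Alexeev and Brion's moduli scheme for an arbitrary affine $T$-variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
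Let $G$ be a connected reductive group with a Borel subgroup $TU$. The moduli scheme $\M_Y$ of Alexeev and Brion parametrizes the affine $G$-schemes whose quotient by $U$ is a given affine $T$-scheme~$Y$. Avdeev and Cupit-Foutou computed its tangent space at the horospherical point when $Y$ is a normal toric variety. We compute this space for every reduced~$Y$, which may be non-normal, reducible, and have arbitrary finite multiplicities. Its weights lie in the same finite set as in the normal toric case, and this fails for non-reduced~$Y$. In particular, for every finitely generated monoid $\Gamma$ of dominant weights, the tangent space of $\M_\Gamma$ is multiplicity-free and its weights are found by a test on pairs of generators. We deduce that these weights can be linearly dependent, which answers a question of Avdeev and Cupit-Foutou, that every scheme defined by monomials is isomorphic to some~$\M_\Gamma$, and that some $\M_\Gamma$ cannot be defined by monomials.
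\end{abstract}

\maketitle

\section*{Introduction}

The ground field $\Bbbk$ is algebraically closed and has characteristic zero.

Fix a connected reductive group $G$ and a Borel subgroup $B = TU$ with maximal torus $T$ and unipotent radical~$U$. For an affine $G$-scheme $X$, the algebra $\Bbbk[X]^U$ with its $T$-action determines the $G$-module $\Bbbk[X]$, but in general it does not determine the multiplication. Alexeev and Brion~\cite{AB} showed that the possible multiplications form a scheme. More precisely, let $Y = \Spec S$ be an affine $T$-scheme whose weights are dominant and have finite multiplicities. Then the affine $G$-schemes $X$ with an identification $\Bbbk[X]^U \simeq S$ are parametrized by an affine scheme $\M_Y$ of finite type. The adjoint torus $T_\ad$ acts on $\M_Y$ and contracts it to one point~$X_0$, the horospherical one. So $\M_Y$ embeds equivariantly in the tangent space $T_{X_0}\M_Y$, and computing this $T_\ad$-module amounts to finding minimal generators of $\Bbbk[\M_Y]$.

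The computations known to us concern the case where $S$ is the algebra of a finitely generated monoid $\Gamma$ of dominant weights. The scheme is then denoted by $\M_\Gamma$; see \cite[\S\,4.3]{Br13} for a survey. Jansou~\cite{Ja} treated monoids with one generator, Bravi and Cupit-Foutou~\cite{BCF} free monoids that contain all dominant weights of their lattice, and Papadakis and Van Steirteghem~\cite{PVS12,PVS16} the weight monoids of spherical modules. Bravi and Van Steirteghem~\cite{BVS} found the tangent space for all free monoids. The most general result is due to Avdeev and Cupit-Foutou \cite[Theorem~3.1]{ACF}. It covers all saturated~$\Gamma$, that is, normal toric~$Y$. The tangent space is then multiplicity-free, and the negatives of its weights form an explicit subset of a finite set $\Sig$ attached to~$G$.

The main result of this paper, Theorem~\ref{thm_main}, describes $T_{X_0}\M_Y$ for \emph{every reduced}~$Y$. The weight $-\sigma$ can occur only for $\sigma \in \Sig$. If $\sigma$ is a simple root, the weight space is a space of skew-symmetric biderivations of~$S$. For all other $\sigma \in \Sig$ it is
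\[
\Hom_S(J_\sigma / N_\sigma J_\sigma, S)_{-\sigma},
\]
where the ideals $J_\sigma$ and $N_\sigma$ are read off from the grading of~$S$. Reducedness cannot be dropped: without it, every nonzero sum of simple roots occurs as~$\sigma$ (Remark~\ref{rem_nonreduced}).

For monoid algebras, this removes the saturatedness hypothesis from the theorem of Avdeev and Cupit-Foutou. For any finitely generated $\Gamma$ the module $T_{X_0}\M_\Gamma$ is multiplicity-free, and its weights are determined by a test on pairs of generators (Theorem~\ref{thm_monoid}). Saturating $\Gamma$ can both create and destroy weights.

We give three applications. First, the weights of $T_{X_0}\M_\Gamma$ can be linearly dependent (Proposition~\ref{prop_dependent}). This answers the question at the end of \cite[\S\,4.1]{ACF} in the negative. Second, every nonempty subscheme of an affine space defined by monomials is isomorphic to some $\M_\Gamma$ (Theorem~\ref{thm_monomial}); particular reducible and non-reduced examples were given in~\cite{ACF2}. Third, some $\M_\Gamma$ is not isomorphic to any scheme defined by monomials (Theorem~\ref{thm_nonmonomial}). We do not determine the equations of $\M_Y$ in general.

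The proofs in \cite{BVS,ACF} extend sections of a normal sheaf from the open orbit of $X_0$ across divisors, so they need both an open orbit and normality. We work with multiplication laws instead. We first allow a first-order deformation to take values in homogeneous fractions of~$S$. The resulting problem reduces to a special case of \cite[Theorem~3.1]{ACF}, which we use as an input. We then determine exactly which products are deformed, and this tells us when the values lie in~$S$.

Notation is fixed in \S\,\ref{sect_notation}, and the facts we need about $\M_Y$ are collected in~\S\,\ref{sect_basic}. The main result is stated and proved in \S\,\ref{sect_tangent}. The applications occupy~\S\,\ref{sect_applications}.

\section{Notation and conventions} \label{sect_notation}

A \emph{variety} is a reduced separated scheme of finite type, possibly reducible. We mostly follow the notation of~\cite{ACF}:

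$\ZZ^+$ and $\QQ^+$ are the sets of non-negative integers and rationals;

$\mathfrak g, \mathfrak t, \mathfrak u$ are the Lie algebras of $G, T, U$;

$\mathfrak X(T) \supset \Lambda^+$ are the weight lattice and the monoid of dominant weights;

$\Delta \supset \Delta^+ \supset \Pi$ are the sets of roots, positive roots, and simple roots;

$(\cdot\,,\cdot)$ is an inner product on $\mathfrak X(T) \otimes \QQ$ invariant under the Weyl group;

$V_\nu$ is the weight space of weight $\nu$ in a $T$-module $V$, so that $\mathfrak g_0 = \mathfrak t$;

$e_\beta \in \mathfrak g_\beta$ ($\beta \in \Delta$) are root vectors such that $[e_\beta, e_{-\beta}]$ is the coroot $\beta^\vee$;

$V(\lambda)$ is the simple $G$-module with a fixed highest weight vector $v_\lambda$ of weight~$\lambda$;

$\Supp \sigma$ is the set of simple roots occurring in $\sigma \in \ZZ^+\Pi$;

$\Gamma^\perp$ is the set of simple roots orthogonal to a set of weights $\Gamma$;

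$\Bbbk[\Gamma]$ is the algebra of a monoid $\Gamma$, with basis $u_\lambda$ ($\lambda \in \Gamma$).

Simple roots $\alpha_i$ and fundamental weights $\varpi_i$ carry Bourbaki's numbering. We embed $V(\lambda+\mu)$ in $V(\lambda) \otimes V(\mu)$ by $v_{\lambda+\mu} = v_\lambda \otimes v_\mu$. The following facts are standard.
\begin{enumerate}[label=(F\arabic*),ref=F\arabic*]
\item \label{F1} If $\sigma \ne 0$, a vector $x \in V(\lambda)_{\lambda-\sigma}$ is determined by the vectors $e_\alpha x$, $\alpha \in \Pi$.
\item \label{F2} The weights of $H^1(\mathfrak u, V(\lambda))$ are $\lambda - (\langle \alpha^\vee, \lambda \rangle + 1)\alpha$ with $\alpha \in \Pi$; see \cite[Theorem~5.14]{Ko}.
\item \label{F3} If $\Gamma$ is a finitely generated monoid and $n \ge 1$, every submonoid of $\Gamma$ containing $\{n\lambda \mid \lambda \in \Gamma\}$ is finitely generated.
\end{enumerate}

\section{Basic material} \label{sect_basic}

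\subsection{The scheme $\M_Y$}

Let $S = \bigoplus_{\lambda \in \Lambda^+} S_\lambda$ be a finitely generated commutative graded algebra with all $S_\lambda$ finite-dimensional, and let $Y = \Spec S$. Put
\[
A = \bigoplus_{\lambda \in \Lambda^+} A_{(\lambda)}, \qquad A_{(\lambda)} = S_\lambda \otimes V(\lambda),
\]
and identify $A^U$ with $S$ by means of the vectors~$v_\lambda$. A \emph{law} on $A$ over a $\Bbbk$-algebra $R$ is a $G$-equivariant structure $m$ of a commutative associative $R$-algebra on $R \otimes A$ that extends the multiplication of~$S$. It decomposes as
\[
m = \sum_{\sigma \in \ZZ^+\Pi} m_\sigma, \qquad m_\sigma(A_{(\lambda)} \otimes A_{(\mu)}) \subset R \otimes A_{(\lambda+\mu-\sigma)}.
\]
The component $m_0$ is the same for all laws. It is given by the product in $S$ and the projections $V(\lambda) \otimes V(\mu) \to V(\lambda+\mu)$, and it is itself a law over~$\Bbbk$. Whenever $A$ is treated as an algebra, its product is~$m_0$.

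\begin{theorem}[{\cite[Theorems 1.12, 2.7 and Propositions 2.10, 2.11]{AB}}]
The functor of laws on $A$ is represented by an affine scheme $\M_Y$ of finite type. The torus $T_\ad = T/Z(G)$ acts on it by $(t \cdot m)_\sigma = \sigma(t)^{-1} m_\sigma$.
\end{theorem}

Let $X_0 \in \M_Y$ be the point~$m_0$. The algebra $\Bbbk[\M_Y]$ is generated by the structure constants of the universal law. It is graded by $\ZZ^+\Pi$, the constants of $m_\sigma$ having degree~$\sigma$, and the ideal $\mathfrak m$ of $X_0$ is the sum of the components of nonzero degree. Hence homogeneous lifts of a basis of $\mathfrak m / \mathfrak m^2$ generate $\Bbbk[\M_Y]$.

We write $\TT_\sigma(Y)$ for the subspace of weight $-\sigma$ in $T_{X_0}\M_Y$. It vanishes unless $\sigma \in \ZZ^+\Pi \setminus \{0\}$. If $S = \Bbbk[\Gamma]$, we write $A_\Gamma$, $\M_\Gamma$, $\TT_\sigma(\Gamma)$, and put
\[
\Phi(\Gamma) = \{\sigma \mid \TT_\sigma(\Gamma) \ne 0\}.
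\]

\subsection{Tangent vectors as cocycles}

Let $\sigma \in \ZZ^+\Pi \setminus \{0\}$ and let $F$ be an $\mathfrak X(T)$-graded $S$-module. From now on $a, b, c$ stand for elements of $S_\lambda, S_\mu, S_\nu$, unless stated otherwise. We denote by $Z_\sigma(S,F)$ the space of families of bilinear maps
\[
z \colon S_\lambda \times S_\mu \to F_{\lambda+\mu-\sigma} \otimes (V(\lambda) \otimes V(\mu))^U_{\lambda+\mu-\sigma} \qquad (\lambda, \mu \in \Lambda^+)
\]
such that exchanging $V(\lambda)$ and $V(\mu)$ takes $z(a,b)$ to $z(b,a)$, and
\begin{equation} \label{eqn_cocycle}
c\, z(a,b) \otimes v_\nu + z(ab,c) = a\, v_\lambda \otimes z(b,c) + z(a,bc)
\end{equation}
in $F \otimes V(\lambda) \otimes V(\mu) \otimes V(\nu)$. Here and below, coefficients from $F$ are moved to the front.

Equip $V(\lambda)$ with the contravariant form $\langle \cdot\,,\cdot \rangle$ such that $\langle v_\lambda, v_\lambda \rangle = 1$. Taking adjoints and evaluating at $v_\nu$ identifies $\Hom_G(V(\lambda) \otimes V(\mu), V(\nu))$ with $(V(\lambda) \otimes V(\mu))^U_\nu$. The projection onto $V(\lambda+\mu)$ corresponds to $v_\lambda \otimes v_\mu$.

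An element of $\TT_\sigma(Y)$ is a law $m_0 + \varepsilon m'$ over the dual numbers, where $m'$ lowers highest weights by~$\sigma$. Commutativity and associativity say that $m'$ is a symmetric Hochschild cocycle of~$A$, and the adjoint of the cocycle identity is~\eqref{eqn_cocycle}. Therefore
\begin{equation} \label{eqn_T=Z}
\TT_\sigma(Y) \simeq Z_\sigma(S,S).
\end{equation}

\subsection{The set $\Sig$}

Following \cite{ACF}, let $\Sig$ be the set of elements $\sigma \in \ZZ^+\Pi$ having one of the forms in Table~\ref{table_roots}. The last column lists a set $\Pi_\sigma$ of simple roots, all orthogonal to~$\sigma$.

\begin{table}[h]
\caption{The elements of $\Sig$} \label{table_roots}
\begin{tabular}{|c|l|l|l|}
\hline
Row & Type of $\Supp\sigma$ & $\sigma$ & $\Pi_\sigma$ \\
\hline
1 & $\mathsf A_1$ & $\alpha$ & $\varnothing$ \\
2 & $\mathsf A_1$ & $2\alpha$ & $\varnothing$ \\
3 & $\mathsf A_1 \times \mathsf A_1$ & $\alpha+\beta$ & $\varnothing$ \\
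4 & $\mathsf A_r$, $r \ge 2$ & $\alpha_1+\dots+\alpha_r$ & $\alpha_i$, $1<i<r$ \\
5 & $\mathsf A_3$ & $\alpha_1+2\alpha_2+\alpha_3$ & $\alpha_1, \alpha_3$ \\
6 & $\mathsf B_r$, $r \ge 2$ & $\alpha_1+\dots+\alpha_r$ & $\alpha_i$, $1<i<r$ \\
7 & $\mathsf B_r$, $r \ge 2$ & $2(\alpha_1+\dots+\alpha_r)$ & $\alpha_i$, $i \ge 2$ \\
8 & $\mathsf B_3$ & $\alpha_1+2\alpha_2+3\alpha_3$ & $\alpha_1, \alpha_2$ \\
9 & $\mathsf C_r$, $r \ge 3$ & $\alpha_1+2(\alpha_2+\dots+\alpha_{r-1})+\alpha_r$ & $\alpha_i$, $i \ge 3$ \\
10 & $\mathsf D_r$, $r \ge 4$ & $2(\alpha_1+\dots+\alpha_{r-2})+\alpha_{r-1}+\alpha_r$ & $\alpha_i$, $i \ge 2$ \\
11 & $\mathsf F_4$ & $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ & $\alpha_1, \alpha_2, \alpha_3$ \\
12 & $\mathsf G_2$ & $\alpha_1+\alpha_2$ & $\varnothing$ \\
13 & $\mathsf G_2$ & $4\alpha_1+2\alpha_2$ & $\alpha_2$ \\
\hline
\end{tabular}
\end{table}

For $\sigma \in \Sig$, let $\Lambda^+_\sigma$ be the monoid of all $\lambda \in \Lambda^+$ such that
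\begin{itemize}
\item $\lambda$ is orthogonal to $\Pi_\sigma$;
\item $\langle \alpha^\vee, \lambda \rangle \ne 1$ if $\sigma$ is in row~2;
\item $\langle \alpha^\vee, \lambda \rangle = \langle \beta^\vee, \lambda \rangle$ if $\sigma$ is in row~3.
\end{itemize}
This monoid is finitely generated, by (\ref{F3}) in row~2 and by Gordan's lemma otherwise. It contains a weight $\lambda$ with $\lambda^\perp = \Pi_\sigma$. For large $n$ it also contains $n\lambda + \sigma$, so $\sigma \in \ZZ\Lambda^+_\sigma$.

The next statement is the only result of~\cite{ACF} that we use.

\begin{theorem}[{see \cite[Theorem~3.1]{ACF}}] \label{thm_ACF}
Let $\Gamma$ be a monoid with $\Gamma = \ZZ\Gamma \cap \Lambda^+$. Let $\sigma \in \ZZ\Gamma \cap \ZZ^+\Pi$ be nonzero and not a multiple of a simple root. Then $\dim \TT_\sigma(\Gamma) \le 1$. Equality holds if and only if $\sigma \in \Sig$, $\Gamma \subset \Lambda^+_\sigma$, and, when $\sigma$ is in row~$6$, $\alpha_r \notin \Gamma^\perp$.
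\end{theorem}

The listed conditions are $(\Phi2)$--$(\Phi5)$ of loc.\ cit. Conditions $(\Phi6)$ and $(\Phi8)$ there are void for such~$\sigma$. Condition $(\Phi7)$ holds because the cone dual to $\QQ^+\Gamma$ is generated by restrictions of simple coroots.

\section{The tangent space of $\M_Y$ at $X_0$} \label{sect_tangent}

\subsection{Statement of the main result}

For $\sigma \in \ZZ^+\Pi$, consider the symmetric bilinear form
\[
q_\sigma(\lambda,\mu) = \sum_{\beta, \gamma \in \Delta^+,\ \beta+\gamma = \sigma} (\lambda,\beta)(\mu,\gamma).
\]
All its summands are non-negative on dominant weights. For $\sigma \in \Sig \setminus \Pi$, define two ideals of~$S$:
\[
J_\sigma = \sum_{q_\sigma(\lambda,\mu) > 0} S_\lambda S_\mu, \qquad N_\sigma = \sum_{\lambda \notin \Lambda^+_\sigma} S \cdot S_\lambda.
\]

For $\alpha \in \Pi$, let $E_\alpha$ be the derivation of $S$ that multiplies $S_\lambda$ by $\langle \alpha^\vee, \lambda \rangle$. An \emph{$\alpha$-bracket} with values in a graded $S$-module $F$ is a skew-symmetric bilinear map $\{\cdot\,,\cdot\} \colon S \times S \to F$ of degree $-\alpha$ that is a derivation in each argument and satisfies
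\begin{enumerate}[label=(B\arabic*),ref=B\arabic*]
\item \label{B1} $\{a,b\} = 0$ whenever $E_\alpha(a) = 0$;
\item \label{B2} $E_\alpha(a)\{b,c\} + E_\alpha(b)\{c,a\} + E_\alpha(c)\{a,b\} = 0$.
\end{enumerate}

\begin{theorem} \label{thm_main}
Suppose that $Y = \Spec S$ is reduced.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sigma \notin \Sig$, then $\TT_\sigma(Y) = 0$.
\item If $\alpha \in \Pi$, then $\TT_\alpha(Y)$ is isomorphic to the space of $\alpha$-brackets with values in~$S$.
\item If $\sigma \in \Sig \setminus \Pi$, then $\TT_\sigma(Y) \simeq \Hom_S(J_\sigma / N_\sigma J_\sigma, S)_{-\sigma}$.
\end{enumerate}
\end{theorem}

If $S$ is a domain, the space in (c) is zero unless $N_\sigma = 0$ and $J_\sigma \ne 0$. In the latter case it consists of the homogeneous fractions $f$ of degree $-\sigma$ with $fJ_\sigma \subset S$.

Now let $\Gamma \subset \Lambda^+$ be a monoid with a finite generating set~$\mathrm E$. To each $\sigma \in \Sig \cap \ZZ\Gamma$ we attach a bilinear form $b_\sigma$ on~$\ZZ\Gamma$. If $\sigma \notin \Pi$, put $b_\sigma = q_\sigma$. If $\sigma = \alpha \in \Pi$, then $-\alpha \notin \QQ^+\Gamma$, so the cone $\QQ^+\Gamma$ has a facet whose inner normal $\varrho \in \Hom(\ZZ\Gamma,\QQ)$ is positive on~$\alpha$. Choose any such $\varrho$ and put
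\[
b_\alpha(\lambda,\mu) = \langle \alpha^\vee, \lambda \rangle \langle \varrho, \mu \rangle - \langle \alpha^\vee, \mu \rangle \langle \varrho, \lambda \rangle.
\]

\begin{theorem} \label{thm_monoid}
For every finitely generated monoid $\Gamma \subset \Lambda^+$, the $T_\ad$-module $T_{X_0}\M_\Gamma$ is multiplicity-free. A weight $\sigma$ lies in $\Phi(\Gamma)$ if and only if the following hold:
\begin{enumerate}[label=\textup{(C\arabic*)},ref=C\arabic*]
\item \label{C1} $\sigma \in \Sig \cap \ZZ\Gamma$ and $\mathrm E \subset \Lambda^+_\sigma$;
\item \label{C2} if $\sigma = \alpha \in \Pi$, then $\varrho$ vanishes on each element of $\mathrm E$ orthogonal to~$\alpha$;
\item \label{C3} $b_\sigma(\lambda,\mu) \ne 0$ for some $\lambda, \mu \in \mathrm E$;
\item \label{C4} $\lambda + \mu - \sigma \in \Gamma$ for all $\lambda, \mu \in \mathrm E$ with $b_\sigma(\lambda,\mu) \ne 0$.
\end{enumerate}
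\end{theorem}

\begin{remark}
Let $G = \SL_2$, so that $\Lambda^+ = \ZZ^+$ and $\alpha = 2$. The monoid $\{0,4,5,6,\dots\}$ has $\Phi = \{2\alpha\}$, whereas its saturation has $\Phi = \varnothing$. The monoid generated by $6$ and $10$ has $\Phi = \varnothing$, whereas its saturation has $\Phi = \{2\alpha\}$. Outside the toric case multiplicities appear. For instance, if $S = \Bbbk[a,b]$ with $a, b \in S_2$, then $\{a,b\}$ can be any element of~$S_2$, so $\dim \TT_\alpha(Y) = 2$.
\end{remark}

\begin{remark} \label{rem_nonreduced}
Take any $\sigma \in \ZZ^+\Pi \setminus \{0\}$. For $\lambda, \mu$ far from the walls of the dominant chamber, there is a nonzero $G$-map $V(\lambda) \otimes V(\mu) \to V(\lambda+\mu-\sigma)$. Let $S = \Bbbk[a,b,c]/(a,b,c)^2$ with $a, b, c$ of degrees $\lambda$, $\mu$, $\lambda+\mu-\sigma$. Use this map to multiply $a \otimes V(\lambda)$ by $b \otimes V(\mu)$, and let all other products in the augmentation ideal be zero. This is a law of the form $m_0 + m_\sigma$, so $\TT_\sigma(Y) \ne 0$. Thus no finite list of weights exists for non-reduced~$Y$, unless $G$ is a torus.
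\end{remark}

In \S\S\,\ref{subsec_generic}--\ref{subsec_support} we compute the cocycles with values in the homogeneous fractions of one irreducible component of~$Y$. The two theorems are deduced in \S\S\,\ref{subsec_proof_main} and~\ref{subsec_proof_monoid}.

\subsection{Preliminaries for the proof} \label{subsec_generic}

Assume that $S$ is reduced and fix a minimal prime ideal $\mathfrak p \subset S$; it is homogeneous. Let $\Gamma$ be the monoid of weights of $S/\mathfrak p$, and let $F$ be the localization of $S$ at all homogeneous elements outside~$\mathfrak p$. The map $S \to F$ has kernel~$\mathfrak p$, nonzero homogeneous elements of $F$ are invertible, and $F_\nu \ne 0$ exactly when $\nu \in \ZZ\Gamma$.

A \emph{cochain} is a family of linear maps $w \colon S_\lambda \to F \otimes V(\lambda)$. It has \emph{type} $(\sigma,\tau)$ if $w(S_\lambda) \subset F_{\lambda-\sigma} \otimes V(\lambda)_{\lambda-\tau}$ for all~$\lambda$. Put
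\[
\partial w(a,b) = b\, w(a) \otimes v_\mu + a\, v_\lambda \otimes w(b) - w(ab).
\]

\begin{lemma} \label{lemma_generic}
\textup{(a)} Every $z \in Z_\sigma(S,F)$ equals $\partial w$ for a cochain $w$ of type $(\sigma,\sigma)$.

\textup{(b)} The cochains $w$ of type $(\sigma,\tau)$ with $\partial w = 0$ are the following:
\begin{itemize}
\item for $\tau = 0$, $w(a) = D(a) \otimes v_\lambda$ with $D \colon S \to F$ a derivation of degree~$-\sigma$;
\item for $\tau \ne 0$, $w(a) = fa \otimes yv_\lambda$ with $f \in F_{-\sigma}$ and $y \in \mathfrak g_{-\tau}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first describe a localization of~$A$; this is a simple instance of the local structure theorem of~\cite{BLV}. Choose $s \in S_{\lambda_0} \setminus \mathfrak p$ vanishing on the singular locus and on the other components of~$Y$, so that $S[s^{-1}]$ is a smooth domain. Multiplying $s$ by a suitable homogeneous element, we may assume that $\lambda_0^\perp = \Gamma^\perp$. Let $P$ be the stabilizer of the line $\Bbbk v_{\lambda_0}$ and let $Q$ be the unipotent radical of the opposite parabolic subgroup. Consider the algebra homomorphism
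\[
j \colon A \to S[s^{-1}] \otimes \Bbbk[Q], \qquad a \otimes x \mapsto a \otimes (g \mapsto \langle x, gv_\lambda \rangle).
\]
It sends $\tilde s = s \otimes v_{\lambda_0}$ to $s \otimes 1$. For $\lambda \in \Gamma$ the orbit $Qv_\lambda$ spans $V(\lambda)$. Hence $\Ker j = \bigoplus \mathfrak p_\lambda \otimes V(\lambda)$, and this ideal is killed by~$\tilde s$. The group $Q$ is the intersection of $G/P \subset \mathbb P(V(\lambda_0))$ with the affine chart $\langle v_{\lambda_0}, \cdot \rangle \ne 0$, so the functions $\langle x, gv_{\lambda_0} \rangle$ generate $\Bbbk[Q]$. Consequently,
\begin{equation} \label{eqn_local}
A[\tilde s^{-1}] \simeq S[s^{-1}] \otimes \Bbbk[Q].
\end{equation}

Evaluation at $1 \in Q$ makes $F$ an $A[\tilde s^{-1}]$-module, on which $a \otimes x$ acts as $\langle x, v_\lambda \rangle a$. By means of the contravariant forms, cochains are the same as linear maps $A \to F$, and $\partial$ is the Hochschild differential. In the same way, $z \in Z_\sigma(S,F)$ gives a symmetric Hochschild cocycle $A \otimes A \to F$, and hence a commutative square-zero extension $A' = A \oplus F$ of~$A$.

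After inverting $(\tilde s,0)$ we obtain a square-zero extension of $A[\tilde s^{-1}]$ by~$F$. It splits, because the algebra \eqref{eqn_local} is smooth. So there is a derivation $A' \to F$ that is the identity on~$F$. Its restriction $w$ to the summand $A$ satisfies $\partial w = z$. As $\partial$ respects both the degree in $F$ and the $T$-weight, we may replace $w$ by its component of type $(\sigma,\sigma)$. This proves~(a).

A cochain is killed by $\partial$ exactly when it is a derivation $A \to F$. By~\eqref{eqn_local}, such a derivation is the sum of a derivation $S \to F$ and an element of $F \otimes \operatorname{Lie} Q$. Separating types gives~(b).
\end{proof}

Every $\partial w$ is symmetric and satisfies~\eqref{eqn_cocycle}. Moreover, $\partial$ commutes with the action of $\mathfrak u$ on the modules $V(\lambda)$. Hence
\begin{equation} \label{eqn_Z}
Z_\sigma(S,F) = \{\partial w \mid w \text{ has type } (\sigma,\sigma), \ \partial(e_\alpha w) = 0 \text{ for all } \alpha \in \Pi\}.
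\end{equation}
Here $e_\alpha w$ has type $(\sigma, \sigma-\alpha)$. By Lemma~\ref{lemma_generic}(b), the cases $\sigma \in \Pi$ and $\sigma \notin \Pi$ therefore behave differently.

\subsection{The case of a simple root}

Let $\alpha \in \Pi$. Write $l = \langle \alpha^\vee, \lambda \rangle$ and $n = \langle \alpha^\vee, \mu \rangle$. If $l, n > 0$, consider the nonzero vector
\[
s^\alpha_{\lambda,\mu} = \frac1{l+n} \Bigl( \frac1n\, v_\lambda \otimes e_{-\alpha}v_\mu - \frac1l\, e_{-\alpha}v_\lambda \otimes v_\mu \Bigr).
\]
If $ln = 0$, put $s^\alpha_{\lambda,\mu} = 0$.

\begin{proposition} \label{prop_simple}
The $\alpha$-brackets with values in $F$ are exactly the maps
\begin{equation} \label{eqn_bracket}
\{a,b\} = E_\alpha(a) D(b) - E_\alpha(b) D(a),
\end{equation}
where $D \colon S \to F$ is a derivation of degree $-\alpha$ vanishing on $\Ker E_\alpha$. The formula $z(a,b) = \{a,b\} \otimes s^\alpha_{\lambda,\mu}$ identifies the space of these brackets with $Z_\alpha(S,F)$.
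\end{proposition}

Expression \eqref{eqn_bracket} has the shape of the first Rankin--Cohen bracket, and we recover $D$ from it as Zagier does in~\cite{Za}.

\begin{proof}
The map \eqref{eqn_bracket} is clearly an $\alpha$-bracket. Conversely, take an $\alpha$-bracket. If $\alpha \notin \Gamma^\perp$, choose a homogeneous $c$ with $E_\alpha(c) \notin \mathfrak p$ and put $D = \{c, \cdot\}/E_\alpha(c)$. Then $D$ vanishes on $\Ker E_\alpha$ by~(\ref{B1}), and \eqref{eqn_bracket} follows from~(\ref{B2}). If $\alpha \in \Gamma^\perp$, then $S = \Ker E_\alpha + \mathfrak p$. Any derivation $S \to F$ extends to the localization $F$ and so kills~$\mathfrak p$. Thus the bracket is zero, and we take $D = 0$.

Let $w$ be a cochain of type $(\alpha,\alpha)$. It is killed by $e_\delta$ for all $\delta \in \Pi \setminus \{\alpha\}$. By Lemma~\ref{lemma_generic}(b), it satisfies the condition in \eqref{eqn_Z} if and only if $e_\alpha w(a) = D(a) \otimes v_\lambda$ for a derivation $D$ of degree~$-\alpha$. This means that $D(a) = 0$ and $w(a) = 0$ when $l = 0$, and that
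\[
w(a) = l^{-1} D(a) \otimes e_{-\alpha} v_\lambda \quad \text{when } l > 0.
\]
Substitution gives $\partial w(a,b) = (l\,aD(b) - n\,bD(a)) \otimes s^\alpha_{\lambda,\mu}$. So the map from brackets to $Z_\alpha(S,F)$ is well defined and surjective. It is injective by~(\ref{B1}).
\end{proof}

\subsection{The remaining weights}

In this subsection and the next, $\sigma \in \ZZ^+\Pi$ is neither zero nor a simple root.

For a finitely generated monoid $\Gamma \subset \Lambda^+$, let $W_\sigma(\Gamma)$ be the space of families $\mathbf w = (w_\lambda)_{\lambda \in \Gamma}$, $w_\lambda \in V(\lambda)_{\lambda-\sigma}$, for which there exist $y_\alpha \in \mathfrak g_{\alpha-\sigma}$ such that
\begin{equation} \label{eqn_W}
e_\alpha w_\lambda = y_\alpha v_\lambda \quad \text{for all } \alpha \in \Pi, \ \lambda \in \Gamma.
\end{equation}
The families $(yv_\lambda)$ with $y \in \mathfrak g_{-\sigma}$ lie in $W_\sigma(\Gamma)$, and we call them \emph{trivial}. Let $H_\sigma(\Gamma)$ be the quotient of $W_\sigma(\Gamma)$ by the trivial families. It plays the role of a weight space of the module $(V/\mathfrak g x_0)^{G_{x_0}}$ studied in \cite{AB,BVS,ACF}. Put
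\[
s_{\lambda,\mu}(\mathbf w) = w_\lambda \otimes v_\mu + v_\lambda \otimes w_\mu - w_{\lambda+\mu}.
\]

\begin{lemma} \label{lemma_tensor}
In the setting of \S\,\textup{\ref{subsec_generic}}, there is an isomorphism $F_{-\sigma} \otimes H_\sigma(\Gamma) \to Z_\sigma(S,F)$. It sends $f \otimes \mathbf w$ to the cocycle given by $z(a,b) = fab \otimes s_{\lambda,\mu}(\mathbf w)$ if $\lambda, \mu \in \Gamma$, and by $z(a,b) = 0$ otherwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma_generic}(b), a cochain $w$ of type $(\sigma,\sigma)$ satisfies the condition in~\eqref{eqn_Z} if and only if $e_\alpha w(a) = f_\alpha a \otimes y_\alpha v_\lambda$ for some $f_\alpha \in F_{-\sigma}$ and $y_\alpha \in \mathfrak g_{\alpha-\sigma}$. In this case (\ref{F1}) shows that $w(a) = 0$ for $a \in \mathfrak p$. For $a \notin \mathfrak p$ it shows that $a^{-1}w(a)$ depends only on $\lambda$ and has coefficients in the linear span of the~$f_\alpha$. Expanding in a basis of $F_{-\sigma}$, we identify the space of these cochains with $F_{-\sigma} \otimes W_\sigma(\Gamma)$. By Lemma~\ref{lemma_generic}(b) again, the kernel of $\partial$ is the tensor product of $F_{-\sigma}$ with the space of trivial families.
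\end{proof}

Taking $S = \Bbbk[\Gamma]$, we get
\begin{equation} \label{eqn_H=Z}
H_\sigma(\Gamma) \simeq Z_\sigma(\Bbbk[\Gamma], \Bbbk[\ZZ\Gamma]) \quad \text{for } \sigma \in \ZZ\Gamma.
\end{equation}
In particular, for $\sigma \in \ZZ\Gamma$ the vectors $s_{\lambda,\mu}(\mathbf w)$ are $U$-invariant, and they all vanish exactly when $\mathbf w$ is trivial.

Let $\mathfrak h \supset \mathfrak u$ be the common annihilator in $\mathfrak g$ of the vectors $v_\lambda$, $\lambda \in \Gamma$. It depends only on~$\ZZ\Gamma$. The map $y \mapsto (yv_\lambda)$ embeds $\mathfrak g/\mathfrak h$ in $\prod_{\lambda \in \Gamma} V(\lambda)$ as a $\mathfrak u$-submodule. By~\eqref{eqn_W}, the class of $\mathbf w$ modulo this submodule is killed by~$\mathfrak u$. Hence there is a $1$-cocycle $\theta \colon \mathfrak u \to \mathfrak g/\mathfrak h$ of weight $-\sigma$ such that
\begin{equation} \label{eqn_theta}
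x w_\lambda = \theta(x) v_\lambda \quad \text{for all } x \in \mathfrak u, \ \lambda \in \Gamma;
\end{equation}
compare \cite[Proposition~1.15]{AB}.

\begin{lemma} \label{lemma_H}
\textup{(a)} If $\sigma \in \ZZ\Gamma$ and $H_\sigma(\Gamma) \ne 0$, then $\dim H_\sigma(\Gamma) = 1$, $\sigma \in \Sig$, and $\Gamma \subset \Lambda^+_\sigma$.

\textup{(b)} If $\sigma \in \Sig$, then $H_\sigma(\Lambda^+_\sigma) \ne 0$.
\end{lemma}

\begin{proof}
\textit{Case} 1: $\sigma = k\alpha$ with $\alpha \in \Pi$ and $k \ge 2$. For $\delta \in \Pi$ we have $\mathfrak g_{\delta-\sigma} = 0$ unless $\delta = \alpha$ and $k = 2$. By~(\ref{F1}), $W_\sigma(\Gamma) = 0$ for $k \ge 3$, and for $k = 2$ a family is determined by $y_\alpha \in \Bbbk e_{-\alpha}$. Since
\[
e_\alpha e_{-\alpha}^2 v_\lambda = 2(\langle \alpha^\vee, \lambda \rangle - 1)\, e_{-\alpha} v_\lambda,
\]
equations \eqref{eqn_W} with $y_\alpha \ne 0$ can be solved exactly when $\Gamma \subset \Lambda^+_{2\alpha}$. The only trivial family is zero, so both claims follow.

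\textit{Case} 2: $\sigma$ is not a multiple of a simple root. Let $\sigma \in \ZZ\Gamma$ and put $\Gamma' = \ZZ\Gamma \cap \Lambda^+$. We claim that the restriction map $W_\sigma(\Gamma') \to W_\sigma(\Gamma)$ is bijective. It is injective because a family is determined by~$\theta$, and $\mathfrak h$ is the same for both monoids.

To prove surjectivity, take $\mathbf w \in W_\sigma(\Gamma)$ and $\lambda \in \Gamma'$. The map $x \mapsto \theta(x)v_\lambda$ is a $1$-cocycle $\mathfrak u \to V(\lambda)$ of weight $\lambda - \sigma$. By (\ref{F2}) it is the coboundary of a vector in $V(\lambda)_{\lambda-\sigma}$, which is unique by~(\ref{F1}). These vectors extend $\mathbf w$ to~$\Gamma'$.

Trivial families correspond to trivial ones, so $H_\sigma(\Gamma) \simeq H_\sigma(\Gamma')$. A nonzero $U$-invariant weight vector has dominant weight. Therefore every element of $Z_\sigma(\Bbbk[\Gamma'], \Bbbk[\ZZ\Gamma])$ has coefficients in $\Bbbk[\Gamma']$. Now \eqref{eqn_T=Z} and \eqref{eqn_H=Z} give $H_\sigma(\Gamma) \simeq \TT_\sigma(\Gamma')$, and both claims follow from Theorem~\ref{thm_ACF}. For (b) in row~6, note that $\alpha_r \notin \Pi_\sigma = (\Lambda^+_\sigma)^\perp$.
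\end{proof}

\subsection{The products that are deformed} \label{subsec_support}

\begin{lemma} \label{lemma_Casimir}
Let $\sigma \in \ZZ\Gamma$ and $\mathbf w \in W_\sigma(\Gamma)$. There is a symmetric set $\mathcal P$ of pairs $(\beta,\gamma)$ of positive roots with $\beta+\gamma = \sigma$ such that, for all $\lambda, \mu \in \Gamma$,
\[
s_{\lambda,\mu}(\mathbf w) \ne 0 \iff (\lambda,\beta)(\mu,\gamma) > 0 \text{ for some } (\beta,\gamma) \in \mathcal P.
\]
In particular, $s_{\lambda,\mu}(\mathbf w) \ne 0$ implies $q_\sigma(\lambda,\mu) > 0$.
\end{lemma}

\begin{proof}
Put $C(\nu) = (\nu, \nu + \sum_{\beta \in \Delta^+} \beta)$ and $d(\lambda) = C(\lambda) - C(\lambda-\sigma)$. Applying the Casimir operator to $w_\lambda$ gives
\[
d(\lambda)\, w_\lambda = \sum_{\beta \in \Delta^+} (\beta,\beta)\, e_{-\beta} e_\beta w_\lambda.
\]
Moreover, $d(\lambda) > 0$ whenever $V(\lambda)_{\lambda-\sigma} \ne 0$; see \cite[\S\,13.4, Lemma~C]{Hu}. By~\eqref{eqn_theta}, there are scalars $k_\beta$ independent of $\lambda$ such that
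\begin{equation} \label{eqn_Casimir}
d(\lambda)\, w_\lambda \equiv \sum_{\beta+\gamma = \sigma} k_\beta\, e_{-\beta} e_{-\gamma} v_\lambda \pmod{\mathfrak g_{-\sigma} v_\lambda},
\end{equation}
the sum running over ordered pairs of positive roots.

Write $s_{\lambda,\mu}(\mathbf w) = x \otimes v_\mu + s' + v_\lambda \otimes y$, where $s'$ is a sum of tensors of weight vectors neither of which has the highest weight. Suppose that $s' = 0$. Then $e_\alpha x \otimes v_\mu + v_\lambda \otimes e_\alpha y = 0$ for all $\alpha \in \Pi$. As $\sigma \ne \alpha$, the first factors of the two summands have different weights, so both summands vanish. Hence $x = 0$ and $y = 0$ by~(\ref{F1}). Thus $s_{\lambda,\mu}(\mathbf w) \ne 0$ if and only if $s' \ne 0$.

Only $w_{\lambda+\mu}$ contributes to~$s'$. Formula \eqref{eqn_Casimir} for $\lambda+\mu$ yields
\begin{equation} \label{eqn_mixed}
d(\lambda+\mu)\, s' = -\sum_{\beta+\gamma = \sigma} (k_\beta + k_\gamma)\, e_{-\beta} v_\lambda \otimes e_{-\gamma} v_\mu.
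\end{equation}
If $d(\lambda+\mu) = 0$, then $w_{\lambda+\mu} = 0$ and $s' = 0$. So in all cases $s'$ vanishes exactly when the right-hand side does. Its summands have distinct weights for $T \times T$, and $e_{-\beta}v_\lambda \ne 0$ exactly when $(\lambda,\beta) > 0$. We may therefore take for $\mathcal P$ the set of pairs with $k_\beta + k_\gamma \ne 0$.
\end{proof}

For each $\sigma \in \Sig \setminus \Pi$, fix a nontrivial family $\mathbf w^\sigma \in W_\sigma(\Lambda^+_\sigma)$, using Lemma~\ref{lemma_H}(b). Put $s^\sigma_{\lambda,\mu} = s_{\lambda,\mu}(\mathbf w^\sigma)$ if $\lambda, \mu \in \Lambda^+_\sigma$, and $s^\sigma_{\lambda,\mu} = 0$ otherwise. These vectors do not depend on $Y$ or~$\mathfrak p$.

\begin{proposition} \label{prop_support}
For $\lambda, \mu \in \Lambda^+_\sigma$, one has $s^\sigma_{\lambda,\mu} \ne 0$ if and only if $q_\sigma(\lambda,\mu) > 0$.
\end{proposition}

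\begin{proof}
Let $\mathcal P$ be the set constructed for $\mathbf w^\sigma$ in Lemma~\ref{lemma_Casimir}. For $\beta \in \Delta^+$ put $\beta^\circ = \Supp\beta \setminus \Pi_\sigma$. If $\lambda \in \Lambda^+_\sigma$, then $(\lambda,\beta) > 0$ exactly when $\beta^\circ \not\subset \lambda^\perp$. Call a pair $(\beta,\gamma)$ of positive roots with sum $\sigma$ \emph{essential} if $\beta^\circ$ and $\gamma^\circ$ are nonempty. Only essential pairs contribute to $q_\sigma$ on $\Lambda^+_\sigma$. Since $\mathbf w^\sigma$ is nontrivial, $\mathcal P$ contains an essential pair.

In rows 2, 5, 7, 8, 10, 11, 13 of Table~\ref{table_roots}, the set $\Supp\sigma \setminus \Pi_\sigma$ has one element. In rows 3, 4, 6, 12 it has two elements, each with coefficient $1$ in~$\sigma$. In all these rows the unordered pair $\{\beta^\circ, \gamma^\circ\}$ is the same for all essential pairs, and the claim follows from Lemma~\ref{lemma_Casimir}.

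In row 9, we have $\sigma = \varepsilon_1 + \varepsilon_2$ in the usual coordinates for $\mathsf C_r$. Up to order, the essential pairs are of two kinds:
\begin{itemize}
\item $(\varepsilon_1 - \varepsilon_2, 2\varepsilon_2)$, with $\beta^\circ = \{\alpha_1\}$ and $\gamma^\circ = \{\alpha_2\}$;
\item $(\varepsilon_1 \pm \varepsilon_i, \varepsilon_2 \mp \varepsilon_i)$ for $i \ge 3$, with $\beta^\circ = \{\alpha_1,\alpha_2\}$ and $\gamma^\circ = \{\alpha_2\}$.
\end{itemize}
So it suffices to show that $\mathcal P$ contains a pair of the second kind. Suppose that it does not, and take $\lambda$ with $\lambda^\perp = \Pi_\sigma$. By~\eqref{eqn_mixed}, the component of $s^\sigma_{\lambda,\lambda}$ of weight $(\lambda - \alpha_1, \lambda - 2\varepsilon_2)$ is a nonzero multiple of $e_{-\alpha_1}v_\lambda \otimes e_{-2\varepsilon_2}v_\lambda$, and the component of weight $(\lambda - \alpha_1 - \alpha_2, \lambda - \varepsilon_2 - \varepsilon_3)$ is zero. Hence one component of $e_{\alpha_2} s^\sigma_{\lambda,\lambda}$ is a nonzero multiple of $e_{-\alpha_1}v_\lambda \otimes e_{-\varepsilon_2-\varepsilon_3}v_\lambda \ne 0$. This contradicts the $U$-invariance of~$s^\sigma_{\lambda,\lambda}$.
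\end{proof}

\begin{proposition} \label{prop_nonsimple}
In the setting of \S\,\textup{\ref{subsec_generic}}, $Z_\sigma(S,F) = 0$ unless $\sigma \in \Sig$ and $\Gamma \subset \Lambda^+_\sigma$. If these two conditions hold, then $Z_\sigma(S,F)$ consists of the cocycles
\begin{equation} \label{eqn_zf}
z_f(a,b) = fab \otimes s^\sigma_{\lambda,\mu}, \qquad f \in F_{-\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
When the two conditions hold, $\mathbf w^\sigma$ restricts to an element of $W_\sigma(\Gamma)$, so each $z_f$ is a cocycle by Lemma~\ref{lemma_tensor}. Now suppose that $Z_\sigma(S,F) \ne 0$. The same lemma gives $\sigma \in \ZZ\Gamma$ and $H_\sigma(\Gamma) \ne 0$. By Lemma~\ref{lemma_H}(a), the two conditions hold and $H_\sigma(\Gamma)$ is a line. By Lemma~\ref{lemma_Casimir}, there are $\lambda, \mu \in \Gamma$ with $q_\sigma(\lambda,\mu) > 0$. Then $s^\sigma_{\lambda,\mu} \ne 0$ by Proposition~\ref{prop_support}, so the restriction of $\mathbf w^\sigma$ spans $H_\sigma(\Gamma)$.
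\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}} \label{subsec_proof_main}

Let $\mathfrak p_1, \dots, \mathfrak p_k$ be the minimal primes of~$S$, let $F^1, \dots, F^k$ be the corresponding rings of \S\,\ref{subsec_generic}, and put $K = \prod F^i$. As $S$ is reduced, it embeds in~$K$. By~\eqref{eqn_T=Z}, $\TT_\sigma(Y)$ is the space of those elements of
\[
Z_\sigma(S,K) = \prod_i Z_\sigma(S,F^i)
\]
that have coefficients in~$S$. Part (a) now follows from Proposition~\ref{prop_nonsimple}.

By Proposition~\ref{prop_simple}, $Z_\alpha(S,K)$ is the space of $\alpha$-brackets with values in~$K$. If $s^\alpha_{\lambda,\mu} = 0$, then $\{S_\lambda, S_\mu\} = 0$ by~(\ref{B1}). So a cocycle has coefficients in $S$ exactly when its bracket takes values in~$S$. This proves~(b).

Let $\sigma \in \Sig \setminus \Pi$. The weight monoid of $S/\mathfrak p_i$ lies in $\Lambda^+_\sigma$ exactly when $N_\sigma \subset \mathfrak p_i$. By Proposition~\ref{prop_nonsimple}, $Z_\sigma(S,K)$ therefore consists of the cocycles \eqref{eqn_zf} with $f \in K_{-\sigma}$ and $fN_\sigma = 0$. For such $f$ we have $fab = 0$ unless $\lambda, \mu \in \Lambda^+_\sigma$. Hence Proposition~\ref{prop_support} shows that $z_f$ has coefficients in $S$ if and only if $fJ_\sigma \subset S$, and that $z_f = 0$ if and only if $fJ_\sigma = 0$. Sending $z_f$ to multiplication by $f$ thus defines an injective map
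\[
\TT_\sigma(Y) \to \Hom_S(J_\sigma / N_\sigma J_\sigma, S)_{-\sigma}.
\]

To see that it is surjective, let $\varphi \colon J_\sigma \to S$ be a homomorphism of degree $-\sigma$ with $N_\sigma \varphi = 0$. If $J_\sigma \not\subset \mathfrak p_i$, choose a homogeneous $c \in J_\sigma \setminus \mathfrak p_i$ and put $f_i = \varphi(c)/c \in F^i$. For $x \in J_\sigma$ we have $c\varphi(x) = x\varphi(c)$, so $\varphi(x) = f_i x$ in~$F^i$. If $J_\sigma \subset \mathfrak p_i$, put $f_i = 0$. Each $x \in J_\sigma$ is then killed by an element outside $\mathfrak p_i$, hence so is $\varphi(x)$, and again $\varphi(x) = f_i x$ in~$F^i$. Thus $\varphi$ is multiplication by $f = (f_i)$, and $fN_\sigma = 0$. This proves~(c). \qed

\subsection{Proof of Theorem~\ref{thm_monoid}} \label{subsec_proof_monoid}

Let $S = \Bbbk[\Gamma]$. By Theorem~\ref{thm_main}(a) and for degree reasons, we may assume that $\sigma \in \Sig \cap \ZZ\Gamma$. Conditions (\ref{C1})--(\ref{C4}) do not change if $\mathrm E$ is replaced by~$\Gamma$. For (\ref{C4}), write $\lambda, \mu \in \Gamma$ as sums of generators: if $b_\sigma(\lambda,\mu) \ne 0$, then $b_\sigma$ is nonzero on some pair of summands.

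\textit{Case} 1: $\sigma \notin \Pi$. Conditions (\ref{C1}), (\ref{C3}), and (\ref{C4}) say that $N_\sigma = 0$, $J_\sigma \ne 0$, and $u_{-\sigma}J_\sigma \subset S$, respectively. The homogeneous fractions of degree $-\sigma$ form the line $\Bbbk u_{-\sigma}$, so Theorem~\ref{thm_main}(c) gives the result.

\textit{Case} 2: $\sigma = \alpha \in \Pi$. A derivation $S \to \Bbbk[\ZZ\Gamma]$ of degree $-\alpha$ has the form $u_\lambda \mapsto \eta(\lambda) u_{\lambda-\alpha}$ with $\eta \in \Hom(\ZZ\Gamma,\Bbbk)$. By Proposition~\ref{prop_simple}, $\TT_\alpha(\Gamma)$ is the space of skew forms $\omega = \alpha^\vee \wedge \eta$ on $\ZZ\Gamma$ such that
\begin{enumerate}[label=(\roman*)]
\item $\eta$ vanishes on the elements of $\Gamma$ orthogonal to~$\alpha$;
\item $\omega(\lambda,\mu) = 0$ for all $\lambda, \mu \in \Gamma$ with $\lambda + \mu - \alpha \notin \Gamma$.
\end{enumerate}
If (\ref{C2})--(\ref{C4}) hold, then $b_\alpha$ is a nonzero form of this kind.

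Conversely, let $\omega \ne 0$ be such a form. For $\lambda, \mu \in \Gamma \cap \Ker\varrho$ we have $\langle \varrho, \lambda+\mu-\alpha \rangle < 0$. Since $\Gamma \cap \Ker\varrho$ spans the hyperplane $\Ker\varrho$, condition (ii) shows that $\omega$ restricts to zero on this hyperplane. If $\alpha^\vee$ vanished on $\Ker\varrho$, then so would $\eta$ by~(i), and $\omega$ would be zero. Hence $\eta = k\alpha^\vee$ on $\Ker\varrho$ for some $k \in \Bbbk$, and $\eta - k\alpha^\vee$ is a nonzero multiple of~$\varrho$. So $\omega$ is a nonzero multiple of~$b_\alpha$. It follows that $\dim \TT_\alpha(\Gamma) = 1$ and that (\ref{C2})--(\ref{C4}) hold. \qed

\section{Applications} \label{sect_applications}

\subsection{Linear dependence of the weights} \label{subsec_dependent}

Let $G = \SL_4 \times \Bbbk^\times$ and let $\chi$ be the identity character of the second factor. Let $\Gamma_0$ be the free monoid with basis
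\begin{align*}
\mu_1 &= 3\varpi_1 + 3\varpi_3 + 2\chi, & \mu_3 &= 2\varpi_3 + \chi, \\
\mu_2 &= \varpi_1 + \varpi_2 + \varpi_3 + \chi, & \mu_4 &= 2\varpi_1 + \chi.
\end{align*}
It is stable under the automorphism of $G$ that exchanges $\alpha_1$ with $\alpha_3$ and fixes~$\chi$. We have
\begin{equation} \label{eqn_roots_mu}
\alpha_1 = \mu_1 - \mu_2 - \mu_3, \qquad \alpha_2 + \alpha_3 = \mu_2 - \mu_4.
\end{equation}

\begin{proposition} \label{prop_dependent}
The set $\Phi(\Gamma_0)$ contains $\alpha_1$, $\alpha_2+\alpha_3$, $\alpha_3$, and $\alpha_1+\alpha_2$. In particular, it is linearly dependent.
\end{proposition}

\begin{proof}
By symmetry it suffices to apply Theorem~\ref{thm_monoid} to the first two weights. For $\alpha_1$, take for $\varrho$ the coefficient of~$\mu_1$. It vanishes on $\mu_3$, the only generator orthogonal to~$\alpha_1$. We have $b_{\alpha_1}(\mu_2,\mu_1) = 1$. Every pair of generators on which $b_{\alpha_1}$ is nonzero contains $\mu_1$, and $\mu_1 - \alpha_1 \in \Gamma_0$. For $\sigma = \alpha_2+\alpha_3$ we have $q_\sigma(\mu_2,\mu_2) > 0$. Every pair of generators on which $q_\sigma$ is nonzero contains $\mu_2$, and $\mu_2 - \sigma \in \Gamma_0$.
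\end{proof}

\begin{remark}
As $\Gamma_0$ is saturated, this can also be checked with \cite[Theorem~3.1]{ACF}. The pair $\alpha_1$, $\alpha_1+\alpha_2$ shows that the third lemma of \cite[\S\,4.1]{ACF} needs an exception in type~$\mathsf A_2$. That lemma plays no role in the proof of Theorem~\ref{thm_ACF}.
\end{remark}

\subsection{Realization of monomial schemes}

By a \emph{monomial scheme} we mean $\Spec \Bbbk[x_1,\dots,x_n]/I$ with $I$ a proper ideal generated by monomials. If $\Phi(\Gamma)$ is linearly independent, then $\M_\Gamma$ is a monomial scheme. Indeed, by Theorem~\ref{thm_monoid}, distinct monomials in minimal homogeneous generators of $\Bbbk[\M_\Gamma]$ then have distinct degrees.

Proposition~\ref{prop_nonsimple} shows that
\begin{equation} \label{eqn_vanishing}
Z_\sigma(\Bbbk[\Gamma], \Bbbk[\ZZ\Gamma]) = 0 \quad \text{unless } \sigma \in \Sig \cap \ZZ\Gamma \text{ and } \Gamma \subset \Lambda^+_\sigma.
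\end{equation}
This lets us compare laws for different monoids.

\begin{lemma} \label{lemma_comparison}
Let $\Gamma \subset \widetilde\Gamma$ be finitely generated submonoids of $\Lambda^+$ with $\ZZ\Gamma = \ZZ\widetilde\Gamma$. Let $m$ and $\widetilde m$ be laws over the same algebra $R$ on $A_\Gamma$ and $A_{\widetilde\Gamma}$, respectively. Suppose that $m_\sigma$ and $\widetilde m_\sigma$ agree on $A_\Gamma$ for all $\sigma \in \Sig \cap \ZZ\Gamma$ with $\Gamma \subset \Lambda^+_\sigma$. Then $m$ is the restriction of~$\widetilde m$.
\end{lemma}

\begin{proof}
Otherwise take $\sigma$ of minimal height such that $m_\sigma$ and $\widetilde m_\sigma$ differ on~$A_\Gamma$. Subtract the components of degree $\sigma$ of the two associativity identities. The terms built from two components of nonzero degree cancel, by minimality. So $\widetilde m_\sigma - m_\sigma$ defines a nonzero element of $Z_\sigma(\Bbbk[\Gamma], R \otimes \Bbbk[\ZZ\Gamma])$. Applying a suitable linear form on~$R$, we contradict~\eqref{eqn_vanishing}.
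\end{proof}

\begin{theorem} \label{thm_monomial}
Every monomial scheme is isomorphic to $\M_\Gamma$ for a finitely generated monoid $\Gamma$ of dominant weights of a group $G = \SL_2^n \times \Bbbk^\times$.
\end{theorem}

\begin{proof}
Write the scheme as $\Spec \Bbbk[x]/I$ with $x = (x_1,\dots,x_n)$ and $I \subset (x)^2$. Choose $k \ge 1$ such that $I$ is generated by monomials $x^j$ with all $j_i \le k$. Let $\alpha_1, \dots, \alpha_n$ be the simple roots of $G$ and let $\chi$ be the identity character of the last factor. Put $\lambda = k\sum\alpha_i + \chi$ and $\sigma_j = 2\sum j_i\alpha_i$ for $j \in (\ZZ^+)^n$. Define
\begin{align*}
\widetilde\Gamma &= \{d\lambda - \sigma_j \mid d \in \ZZ^+, \ 2j_i \le dk \text{ for all } i\}, \\
\Gamma &= \widetilde\Gamma \setminus \bigl( \{\lambda - \sigma_j \mid j \ne 0\} \cup \{2\lambda - \sigma_j \mid x^j \in I\} \bigr).
\end{align*}
Both sets are monoids, and they span the same lattice. They are finitely generated by Gordan's lemma and~(\ref{F3}). Note that $\Sig \cap \ZZ\Gamma = \{2\alpha_1, \dots, 2\alpha_n\}$.

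Write $\Bbbk[\mathfrak{sl}_2] = \Bbbk[x_i] \otimes \bigoplus_r \mathcal H_r$ for the $i$th factor, where $x_i$ is the invariant quadric and $\mathcal H_r \simeq V(r\alpha_i)$ is the space of harmonic polynomials of degree~$r$. Take the tensor product of these $n$ algebras and adjoin a variable $t$ of weight~$\chi$. The $\Bbbk[x]$-span of the spaces $\mathcal H_{dk-2j_1} \otimes \dots \otimes \mathcal H_{dk-2j_n} t^d$ is a subalgebra. It gives a law $\widetilde m$ on $A_{\widetilde\Gamma}$ over $\Bbbk[x]$ in which $\widetilde m_{\sigma_j}$ is $x^j$ times a map defined over~$\Bbbk$. If all $j_i \le k$, this map is nonzero on $V(\lambda) \otimes V(\lambda)$. Indeed, the square of the Legendre polynomial $P_k$ involves each of $P_0, P_2, \dots, P_{2k}$ with a positive coefficient \cite[\S\,6.8]{AAR}.

Modulo $I$, the law $\widetilde m$ preserves~$A_\Gamma$. This gives a graded homomorphism
\[
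\pi \colon \Bbbk[\M_\Gamma] \to \Bbbk[x]/I, \qquad \deg x_i = 2\alpha_i.
\]
It is surjective, since $2\lambda - 2\alpha_i \in \Gamma$ and so $x_i$ is proportional to a nonzero structure constant. By Theorem~\ref{thm_monoid}, $\Bbbk[\M_\Gamma]$ is generated by one element in each degree~$2\alpha_i$. So we may write $\Bbbk[\M_\Gamma] = \Bbbk[x]/I'$, where $I' \subset I$ and $\pi$ is the natural map.

The map $\pi$ is bijective in the degrees $2\alpha_i$. Hence the universal law agrees in these degrees with $\widetilde m$ reduced modulo~$I'$. By Lemma~\ref{lemma_comparison}, $\widetilde m$ preserves $A_\Gamma$ modulo~$I'$. If $x^j \in I$ and all $j_i \le k$, then $2\lambda - \sigma_j \notin \Gamma$, and the product on $V(\lambda) \otimes V(\lambda)$ shows that $x^j \in I'$. Thus $I' = I$.
\end{proof}

\subsection{A moduli scheme that is not monomial}

We return to the notation of \S\,\ref{subsec_dependent}. Let $\deg\lambda$ denote the coefficient of $\chi$ in~$\lambda$. Put
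\[
\sigma_1 = \alpha_1, \qquad \sigma_2 = \alpha_2 + \alpha_3, \qquad \gamma = \sigma_1 + \sigma_2, \qquad \nu = \mu_1 + \mu_4 - \gamma = \mu_3 + 2\mu_4,
\]
and
\[
\Gamma = \{0, \mu_4, 2\mu_4, \mu_1\} \cup \{\lambda \in \Gamma_0 \mid \deg\lambda \ge 3, \ \lambda \ne \nu\}.
\]
This is a monoid with $\ZZ\Gamma = \ZZ\Gamma_0$, and it is finitely generated by~(\ref{F3}). Since $\alpha_2 \notin \Gamma^\perp$, we have $\Gamma \not\subset \Lambda^+_\gamma$.

\begin{theorem} \label{thm_nonmonomial}
The scheme $\M_\Gamma$ is not isomorphic to a monomial scheme.
\end{theorem}

The proof uses an explicit point of $\M_{\Gamma_0}$.

\begin{lemma} \label{lemma_law}
There is a law $m'$ on $A_{\Gamma_0}$ over $\Bbbk$ such that $m'_\sigma = 0$ for $\sigma \notin \ZZ^+\sigma_1 + \ZZ^+\sigma_2$, and $m'_\gamma$ is nonzero on both $V(\mu_1) \otimes V(\mu_3)$ and $V(\mu_1) \otimes V(\mu_4)$.
\end{lemma}

\begin{proof}
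Let $L = V(\varpi_1)^*$ and consider triples $(v,v',\varphi) \in L \times L \times L^*$. It is classical, and follows from Pieri's rule, that the $U$-invariant polynomials on this space are freely generated by $\varphi(v)$, $\varphi(v')$, and the highest coordinates of $v$, $v'$, $v \wedge v'$, and~$\varphi$. Let $Z$ be the hypersurface $\varphi(v') = 0$, and let $\chi_1, \chi_2, \chi_3$ record the degrees in $v, v', \varphi$. Then $\Bbbk[Z]$ is multiplicity-free for $\SL_4 \times (\Bbbk^\times)^3$, and its weight monoid $\Gamma_Z$ is free with basis
\begin{gather*}
\kappa_1 = \varpi_1 + \chi_1, \qquad \kappa_2 = \varpi_1 + \chi_2, \qquad \kappa_3 = \varpi_2 + \chi_1 + \chi_2, \\
\kappa_4 = \varpi_3 + \chi_3, \qquad \kappa_5 = \chi_1 + \chi_3.
\end{gather*}
The lattice $\ZZ\Gamma_Z \cap \ZZ\Pi$ has rank~$2$ and contains $\sigma_1 = \kappa_1 + \kappa_2 - \kappa_3$ and $\sigma_2 = \kappa_3 + \kappa_4 - \kappa_2 - \kappa_5$. So the multiplication of $\Bbbk[Z]$ has components only in degrees from $\ZZ^+\sigma_1 + \ZZ^+\sigma_2$.

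Define an embedding $\psi \colon \ZZ\Gamma_0 \to \ZZ\Gamma_Z$ by
\begin{align*}
\psi(\mu_1) &= \kappa_1 + 2\kappa_2 + 3\kappa_4, & \psi(\mu_3) &= 2\kappa_4, \\
\psi(\mu_2) &= \kappa_2 + \kappa_3 + \kappa_4, & \psi(\mu_4) &= 2\kappa_2 + \kappa_5.
\end{align*}
It preserves $\SL_4$-weights, and it fixes $\sigma_1$ and $\sigma_2$ by~\eqref{eqn_roots_mu}. Suppose that $\lambda' = \lambda - i\sigma_1 - j\sigma_2$ with $\lambda \in \Gamma_0$, $i, j \in \ZZ^+$, and $\psi(\lambda') \in \Gamma_Z$. The coefficients of $\mu_1, \mu_2$ in $\lambda'$ equal those of $\kappa_1, \kappa_3$ in $\psi(\lambda')$. The coefficients of $\mu_3, \mu_4$ in $\lambda'$ are at least those in~$\lambda$. Hence $\lambda' \in \Gamma_0$. So the simple submodules of $\Bbbk[Z]$ with highest weights in $\psi(\Gamma_0)$ span a subalgebra, and this subalgebra defines~$m'$.

Introduce auxiliary variables $\xi \in L^*$ and $p \in L$, with dual coordinates $\xi_i, p_i$, and put $g = \varphi(v)$. The submodules of weights $\psi(\mu_1)$, $\psi(\mu_3)$, $\psi(\mu_4)$ are spanned by the coefficients of
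\begin{gather*}
h_1 = \xi(v)\xi(v')^2\varphi(p)^3 - \tfrac38\, g\, \xi(p)\xi(v')^2\varphi(p)^2, \\
h_3 = \varphi(p)^2, \qquad h_4 = g\, \xi(v')^2.
\end{gather*}
The constant $\frac38$ is the one for which $\sum_i \partial_{\xi_i}\partial_{p_i} h_1 = 0$. Using $\varphi(v') = 0$, we find
\[
\sum_i \partial_{\xi_i}h_1 \cdot \partial_{p_i}h_3 = \tfrac54\, g\, \xi(v')^2\varphi(p)^4, \qquad
\sum_i \partial_{p_i}h_1 \cdot \partial_{\xi_i}h_4 = -\tfrac34\, g^2 \xi(v')^4\varphi(p)^2.
\]
The coefficients of the right-hand sides span the submodules of weights $\psi(\mu_1+\mu_3-\gamma)$ and $\psi(\mu_1+\mu_4-\gamma)$. This proves the claim about~$m'_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_nonmonomial}}]
\textit{Step} 1: restricting laws to $A_\Gamma$. The pairs of nonzero elements of $\Gamma$ of total degree at most $3$ are $(\mu_4,\mu_4)$, $(\mu_4,2\mu_4)$, and $(\mu_1,\mu_4)$, up to order. The highest weights in $V(\mu_4) \otimes V(k\mu_4)$ have the form $(k+1)\mu_4 - i\alpha_1$, and they lie in $\Gamma_0$ only for $i = 0$. So a law on $A_{\Gamma_0}$ preserves $A_\Gamma$ if and only if its component
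\begin{equation} \label{eqn_hole}
V(\mu_1) \otimes V(\mu_4) \to V(\nu)
\end{equation}
vanishes. The space of $G$-maps \eqref{eqn_hole} is one-dimensional, by Pieri's rule.

In particular, $m'_{\sigma_1}$ and $m'_{\sigma_2}$ preserve $A_\Gamma$ and define elements of $\TT_{\sigma_1}(\Gamma)$ and $\TT_{\sigma_2}(\Gamma)$. Both elements are nonzero. Otherwise associativity would make the restriction of $m'_\gamma$ to $A_\Gamma$ a cocycle. It would then vanish by~\eqref{eqn_vanishing}, contrary to Lemma~\ref{lemma_law}.

\textit{Step} 2: a family with a binomial equation. The law $m'$ gives the law $\sum x_1^i x_2^j m'_{i\sigma_1+j\sigma_2}$ over $\Bbbk[x_1,x_2]$, where $x_1, x_2$ have degrees $\sigma_1, \sigma_2$. Exchanging $\alpha_1$ with $\alpha_3$ turns it into a law over $\Bbbk[y_1,y_2]$, where $y_1, y_2$ have degrees $\alpha_3$, $\alpha_1+\alpha_2$. Both laws reduce to $m_0$ at the origin, so they glue to a law on $A_{\Gamma_0}$ over $\Bbbk[x_1,x_2,y_1,y_2]/(x_iy_j)_{i,j}$. By Lemma~\ref{lemma_law}, its component \eqref{eqn_hole} is a nonzero map multiplied by $x_1x_2 + ky_1y_2$, for some $k \in \Bbbk^\times$. We obtain a graded homomorphism
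\[
\pi \colon \Bbbk[\M_\Gamma] \to R = \Bbbk[x_1,x_2,y_1,y_2]/\bigl( (x_iy_j)_{i,j} + (x_1x_2 + ky_1y_2) + (x,y)^3 \bigr).
\]
Its image contains $x_1$ and $x_2$ by Step~1, and $x_1x_2 \ne 0$ in $R$ because $k \ne 0$. Moreover, $\pi$ factors through $R' = \Bbbk[\M_\Gamma]/\mathfrak m^3$.

\textit{Step} 3: the contradiction. Suppose that $\M_\Gamma$ is isomorphic to a monomial scheme. Near any closed point, a monomial scheme is defined by monomials in the coordinates that vanish at that point. Hence $R' \simeq \Bbbk[t_1,\dots,t_n]/I$ for a monomial ideal $I \subset (t)^2$. Any subtorus of the algebraic group $\Aut R'$ acts faithfully on $\mathfrak m/\mathfrak m^2$, so the torus scaling the $t_i$ is maximal. As maximal tori are conjugate, we may assume that the $t_i$ are $T_\ad$-eigenvectors.

The ideal $(x,y)^2 \subset R$ is zero in the degrees $\sigma_1$ and~$\sigma_2$. So two of the generators, say $t_1$ and $t_2$, are sent by $\pi$ to nonzero multiples of $x_1$ and~$x_2$. Then $t_1t_2 \notin I$. As $I$ is monomial, the algebra $R_0 = \Bbbk[x_1,x_2]/(x_1^2,x_2^2)$ is a graded quotient of $\Bbbk[\M_\Gamma]$.

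Let $m$ be the corresponding law on $A_\Gamma$ over~$R_0$. Its components of degrees $\sigma_1$ and $\sigma_2$ are nonzero. The spaces $\TT_{\sigma_i}(\Gamma)$ are lines by Theorem~\ref{thm_monoid}, so after rescaling $x_1$ and $x_2$ we have $m_{\sigma_i} = x_i m'_{\sigma_i}$ on~$A_\Gamma$. The only other nonzero degree of $R_0$ is~$\gamma$, and $\Gamma \not\subset \Lambda^+_\gamma$. Lemma~\ref{lemma_comparison} therefore gives $m_\gamma = x_1x_2\, m'_\gamma$ on~$A_\Gamma$. This is impossible, because $m'_\gamma$ has a nonzero component \eqref{eqn_hole} and $\nu \notin \Gamma$.
\end{proof}

\end{document}
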